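\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\gen}{gen}

\title{Generic Classification of Dope Matrices by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The dope matrix of a complex polynomial $P$ at a tuple $\Lambda$ records which derivatives of $P$ vanish at which entries of $\Lambda$. Bisain determined the dope matrices that occur for generic $\Lambda$, proving a conjecture of Alon, Kravitz, and O'Bryant. We give a short proof of this theorem that uses only the mean value theorem and linear algebra. Following an idea of Lorentz from Birkhoff interpolation, we place the points far apart on the real line, where a single count of distinct roots suffices. The proof also gives, for each degree, an explicit tuple of integers with exactly the generic dope matrices.
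\end{abstract}

\section{Introduction}

Given a degree-$n$ polynomial $P\in\CC[x]$ and a tuple $\Lambda=(\lambda_1,\ldots,\lambda_m)$ of distinct complex numbers, Alon, Kravitz, and O'Bryant \cite{AKO} form the \emph{dope matrix} $D_P(\Lambda)$. Its rows are indexed by $1\le i\le m$ and its columns by $0\le j\le n$, and its $(i,j)$ entry is $1$ if $P^{(j)}(\lambda_i)=0$ and $0$ if not. We write
\[\D_n(\Lambda)=\{D_P(\Lambda) : P\in\CC[x],\ \deg P=n\}.\]

Special tuples allow many ones. For example, $P=x^3-3x+2$ gives
\[D_P((-2,-1,0,1))=\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&0&1&0\\1&1&0&0\end{bmatrix},\]
which has five ones, although a monic cubic has only three free coefficients. Call $\Lambda$ \emph{generic} if, for every nonzero $F\in\QQ[x_1,\ldots,x_m]$, there are $a,b\in\CC$ with
\[F(a+b\lambda_1,\ldots,a+b\lambda_m)\neq0.\]
These are the \emph{affinely algebraically independent} tuples of \cite{Bisain}, and they include all algebraically independent tuples. Our purpose is to give a simpler proof of the main theorem of that paper.

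\begin{theorem}[Bisain {\cite[Theorem 1.1]{Bisain}}]\label{thm:main}
Let $m,n\ge1$, and let $\Lambda$ be a generic $m$-tuple. An $m\times(n+1)$ matrix of zeroes and ones belongs to $\D_n(\Lambda)$ if and only if its last $k+1$ columns contain at most $k$ ones for each $0\le k\le n$.
\end{theorem}

In particular, all generic $m$-tuples give the same set, which is denoted $\D_n^{\gen(m)}$.

The case $m=1$ is due to Nathanson \cite[Theorem 2]{Nathanson}. Alon, Kravitz, and O'Bryant \cite[Theorem 1]{AKO} derived the case $m=2$ from the Gessel--Viennot theorem on binomial determinants \cite{GV}, noted that it is essentially P\'olya's two-point interpolation theorem \cite{Polya}, and conjectured the general statement. Bisain reduces it to a linear independence lemma, which is proved by induction on $m$: two points are made to collide, and the Gessel--Viennot theorem identifies the limit. In the language of Birkhoff interpolation, this lemma is the classical theorem that P\'olya matrices are conditionally regular. The proofs of Ferguson \cite{Ferguson} and of \cite[Chapters 3 and 4]{LJR} also remove or merge rows one at a time, following a leading term of a determinant. A dual form of the lemma appears in \cite{GKP}.

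In Section 2, we treat all the rows at once. The induction on $m$, the limits, and the two-row theorem are replaced by the following count.

\begin{theorem}\label{thm:count}
For each $n\ge1$, there is a real number $q>1$ with the following property. If $P$ is a nonzero real polynomial of degree $d\le n$, then $P^{(j)}(q^i)=0$ for at most $d$ pairs of integers $(i,j)$ with $i\ge1$ and $0\le j\le d$. One may take $q=(2n^2)^n$.
\end{theorem}

Counting roots by Rolle's theorem is a standard technique in Birkhoff interpolation (see \cite{AS}). The closest earlier work is Lorentz's method of \emph{independent knots} \cite{Lorentz72,Lorentz76}, \cite[Chapter 5]{LJR}; see also Windhauer \cite{Windhauer}. From it we take the idea of spacing the points so that Markov's inequality keeps the roots given by Rolle's theorem away from them. Theorem \ref{thm:count} belongs to that theory, and our contribution is the short route through it. Lorentz's method builds \emph{Rolle extensions}, which are enlarged interpolation matrices that record old and new roots with their multiplicities. We need neither extensions nor multiplicities, and keep just one integer for each derivative. We also shorten the passage from linear independence to Theorem \ref{thm:main}, which needs neither extra columns nor automorphisms of $\CC$.

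\subsection{Preliminaries and Notation}

Fix $n\ge1$, and let $\PP_n$ be the space of complex polynomials of degree at most $n$. A \emph{position} is a pair of integers $(i,j)$ with $i\ge1$ and $0\le j\le n$, and it lies in row $i$ and column $j$. We identify a matrix of zeroes and ones with the set of positions of its ones.

Fix a constant $K>1$ such that
\begin{equation}\label{eq:markov}
\max_{[u,v]}|f'|\le\frac{K}{v-u}\max_{[u,v]}|f|
\end{equation}
for all real $f\in\PP_n$ and all real $u<v$. Such a constant exists for $[u,v]=[0,1]$, because a linear operator on a finite-dimensional normed space is bounded. An affine change of variable then gives \eqref{eq:markov} on every interval. Markov's inequality \cite[Section 5.1]{BE} states that $K=2n^2$ is admissible. We use this only for the explicit value of $q$, and Theorem \ref{thm:main} does not depend on it.

\section{Generic Dope Matrices}

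This section proves Theorems \ref{thm:main} and \ref{thm:count}. We keep the terminology of \cite{Bisain}.

\begin{definition}
\normalfont A set of positions is \emph{safe} if, for each $0\le k\le n$, at most $k$ of its elements lie in columns $n-k,\ldots,n$. It is \emph{almost-safe} if the same holds with the bound $k+1$.
\end{definition}

Adding one position to a safe set always gives an almost-safe set.

\subsection{Reduction to Linear Independence}

For an $m$-tuple $\Lambda$ and a position $(i,j)$ with $i\le m$, let $L_{(i,j)}$ be the linear form $P\mapsto P^{(j)}(\lambda_i)$ on $\PP_n$. As in \cite{Bisain}, the classification follows from the next lemma, which we prove in Section \ref{sec:count}.

\begin{lemma}\label{lem:key}
Let $\Lambda$ be a generic $m$-tuple, and let $E$ be an almost-safe set of positions in the first $m$ rows. Then the forms $L_e$ with $e\in E$ are linearly independent.
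\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\deg P=n$ and that $D_P(\Lambda)$ is not safe. Let $E$ be a minimal subset of $D_P(\Lambda)$ that is not safe. Then $E$ is almost-safe, and for some $k$ it has $k+1$ elements in columns $n-k,\ldots,n$. The corresponding $k+1$ forms vanish at $P$, involve only the coefficients of $x^{n-k},\ldots,x^n$, and are independent by Lemma \ref{lem:key}. These coefficients of $P$ are therefore all zero, contradicting $\deg P=n$.

Conversely, let $E$ be a safe set in the first $m$ rows, and let $V\subseteq\PP_n$ be the common kernel of its forms. For every position $e\notin E$ in these rows, $E\cup\{e\}$ is almost-safe, so by Lemma \ref{lem:key} the form $L_e$ is not identically zero on $V$. A complex vector space is not a finite union of proper subspaces, so some $P\in V$ has $L_e(P)\ne0$ for all such $e$. One such $e$ is $(1,n)$, since a safe set avoids column $n$. Hence $\deg P=n$ and $D_P(\Lambda)=E$.
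\end{proof}

\subsection{Demonstration on a Cubic}

This example illustrates the method and is not used later. Suppose that $\lambda_1<\lambda_2<\lambda_3<\lambda_4$ and that a real cubic $P$ satisfies
\[P(\lambda_1)=P(\lambda_4)=P'(\lambda_2)=P''(\lambda_3)=0.\]
Rolle's theorem gives a root $c_1$ of $P'$ between $\lambda_1$ and $\lambda_4$. If $c_1\ne\lambda_2$, it then gives a root $c_2$ of $P''$ between $\lambda_2$ and $c_1$. If also $c_2\ne\lambda_3$, then the linear polynomial $P''$ has two roots, which is impossible.

Thus $P$ can exist only if a new root coincides with a prescribed one, as happens in the example in the introduction. The next lemma shows that, for positive points, we can arrange $c_1>\lambda_4/K$ and $c_2>\lambda_4/K^2$. Both coincidences are then excluded once $\lambda_4\ge K^2\lambda_3$.

\subsection{Counting Roots}\label{sec:count}

\begin{lemma}\label{lem:rolle}
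If a nonzero real $f\in\PP_n$ has roots $0<u<v$, then $f'$ has a root $c\in(u,v)$ with $c>v/K$.
\end{lemma}

\begin{proof}
Let $c$ maximize $|f|$ on $[u,v]$. Then $f(c)\neq0$, so $u<c<v$ and $f'(c)=0$. By the mean value theorem and \eqref{eq:markov},
\[|f(c)|=|f(c)-f(u)|\le(c-u)\,\frac{K}{v-u}\,|f(c)|.\]
Hence $c\ge u+(v-u)/K>v/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $q=K^n$. For $0\le j\le d$, put
\[A_j=\bigcup_{i\ge1}\,[K^{-j}q^i,\,q^i],\]
so that $A_0=\{q,q^2,\ldots\}$ is contained in every $A_j$. Let $r_j$ and $z_j$ be the numbers of distinct roots of the nonzero polynomial $P^{(j)}$ in $A_0$ and in $A_j$, respectively. We must show that $r_0+\cdots+r_d\le d$.

Let $j<d$, and let $u<v$ be consecutive among the roots of $P^{(j)}$ in $A_j$, with $v\in[K^{-j}q^i,q^i]$. Lemma \ref{lem:rolle} gives a root $c\in(u,v)$ of $P^{(j+1)}$ with
\[q^{i-1}\le K^{-j-1}q^i<c<q^i,\]
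where the first inequality holds because $j+1\le n$. Thus $c\in A_{j+1}\setminus A_0$. There are at least $z_j-1$ such intervals $(u,v)$, and they are disjoint, so
\[z_{j+1}-r_{j+1}\ge z_j-1.\]
We have $z_0=r_0$, and $z_d=0$ because $P^{(d)}$ is a nonzero constant. Summing over $0\le j<d$ gives $r_0+\cdots+r_d\le d$.
\end{proof}

It remains to pass from the points $q^i$ to a generic tuple.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Since $E$ is almost-safe, $|E|\le n+1$. Add positions $(m+1,0),(m+2,0),\ldots$ as needed to obtain a set $E'$ of size $n+1$, which is still almost-safe. In the monomial basis, the forms $P\mapsto P^{(j)}(q^i)$ with $(i,j)\in E'$ are the rows of a real square matrix. If this matrix were singular, the forms would all vanish at a nonzero real polynomial, say of degree $d\le n$. At most $n-d$ elements of $E'$ have $j>d$, so at least $d+1$ have $j\le d$, contradicting Theorem \ref{thm:count}. Hence the matrix is invertible, and its rows indexed by $E$ are independent over $\CC$.

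The matrix of the forms $P\mapsto P^{(j)}(x_i)$ with $(i,j)\in E$ has entries in $\ZZ[x_1,\ldots,x_m]$. We have just shown that one of its $|E|\times|E|$ minors $F$ is nonzero at $(q,\ldots,q^m)$. Since $\Lambda$ is generic, $F(a+b\lambda_1,\ldots,a+b\lambda_m)\neq0$ for some $a,b\in\CC$, and by continuity we may take $b\ne0$. The forms
\[P\longmapsto b^jP^{(j)}(a+b\lambda_i)=L_{(i,j)}\bigl(P(a+bx)\bigr),\qquad(i,j)\in E,\]
are then independent, and therefore so are the forms $L_{(i,j)}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The same argument gives an explicit tuple that behaves generically.

\begin{corollary}\label{cor:explicit}
For $m,n\ge1$ and $q=(2n^2)^n$, we have $\D_n((q,q^2,\ldots,q^m))=\D_n^{\gen(m)}$.
\end{corollary}

\begin{proof}
The first paragraph of the last proof establishes the conclusion of Lemma \ref{lem:key} for this tuple. The proof of Theorem \ref{thm:main} uses no other property of $\Lambda$.
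\end{proof}

\section{Future Work}

No fixed integer $q\ge2$ can serve for every $n$ in Corollary \ref{cor:explicit}. Indeed, $P=(x-q)(x-q^3)^q$ has degree $q+1$ and satisfies $P'(q^2)=0$, so $D_P((q,q^2,q^3))$ has at least $q+2$ ones. This leaves a wide gap below $(2n^2)^n$.

\begin{question}
Is there a constant $C$ such that the conclusion of Theorem \ref{thm:count} holds whenever $n\ge2$ and $q\ge n^C$?
\end{question}

\end{document}
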